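\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\hgt}{ht}

\title[Betti numbers of nilpotent Lie algebras]
{Lower bounds for the Betti numbers of\\ nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

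\begin{document}

\begin{abstract}
Dixmier proved in 1955 that the Betti numbers of an $n$-dimensional nilpotent
Lie algebra satisfy $b_i\ge 2$ for $0<i<n$. We prove that $b_i\ge b_1$ in the
same range, over any field and with any non-zero finite-dimensional nilpotent
coefficients. The total Betti number is therefore at least $(n-1)b_1+2$, and so
it grows superlinearly in $n$ along every sequence of algebras whose numbers of
generators tend to infinity. Whether it does so when the number of generators
is bounded is not settled here. The proof rests on a splitting criterion for
subbundles on the punctured spectrum of a regular local ring. It applies as
well to nilpotent groups and to fibrations over tori.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a field of arbitrary characteristic, and Lie algebras are
finite-dimensional over $K$. The question we address is how small the homology
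of a nilpotent Lie algebra can be, (1)~in each single degree, and (2)~in total.

\subsection{Basic definitions}
Let $\g$ be a Lie algebra. A finite-dimensional $\g$-module $M$ is said to be
\emph{nilpotent} if all its composition factors are trivial. We set
\[
b_i(\g,M)=\dim H_i(\g,M),\quad b_i(\g)=b_i(\g,K),\quad
b(\g)=\sum_i b_i(\g),
\]
and call $b(\g)$ the \emph{total Betti number}. If $\g$ is nilpotent, then
$b_1(\g)=\dim \g/[\g,\g]$ is the minimal number of generators of $\g$. It is at
least $2$ as soon as $\dim\g\ge 2$.

\subsection{Earlier bounds}
Let $\g$ be nilpotent of dimension $n\ge2$. Dixmier \cite{dixmier} proved
\begin{equation}\label{eq:dixmier}
b_i(\g)\ge 2,\quad 0<i<n,
\end{equation}
whence $b(\g)\ge 2n$. Lupton \cite{lupton} studied analogues for elliptic
spaces. In degree $2$ there is a much stronger bound, quadratic in $b_1$, of
Golod--Shafarevich type; see Freedman, Hain and Teichner \cite{fht}. For graded
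algebras, Deninger and Singhof \cite{ds} bound $b(\g)$ from below by means of a
graded Euler characteristic. To our knowledge \eqref{eq:dixmier} has remained
the best lower bound which is valid for all nilpotent Lie algebras in all
intermediate degrees. Information in low degrees does not pass formally to the
middle degrees, since the Betti sequence need not be unimodal; see Pouseele
\cite{pouseele}.

\subsection{The main result}
Our main result, Theorem \ref{thm:main}, states that
\[
b_i(\g,M)\ge b_1(\g),\quad 0<i<n,
\]
for every nilpotent module $M\ne0$. No grading is assumed. This contains
\eqref{eq:dixmier}, and improves it in every intermediate degree for every
algebra which needs three or more generators. Summation gives
\begin{equation}\label{eq:total}
b(\g)\ge (n-1)\,b_1(\g)+2 .
\end{equation}
Corresponding results for fibrations over tori and for nilpotent groups are
proved in Section \ref{sec:spaces}.

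\subsection{Complexes with homology of finite length}
We twist the coefficients by the universal character of $\g$. This produces a
complex of free modules, with homology of finite length, over a regular local
ring of dimension $r=b_1(\g)$. The same device is used for irregular varieties
by Lazarsfeld and Popa \cite{lp}.

The total rank of such a complex has been studied by Walker \cite{walker},
Iyengar and Walker \cite{iw}, and VandeBogert \cite{vdb}. The bounds considered
there depend only on $r$. The Syzygy Theorem of Evans and Griffith \cite{eg}
bounds individual ranks, but it concerns a range in which the complex is exact.
Our complex has length $n$, which may be far larger than $r$, and it is exact
only in its top $r$ degrees. What we need is Theorem \ref{thm:gap}: a term of
rank less than $r$ forces $r-1$ consecutive homology modules to vanish. This is
deduced in Section \ref{sec:gap} from a splitting criterion for vector bundles,
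which is proved in Section \ref{sec:bundles}.

\subsection{What remains open}
The natural question on the total Betti number is the following.
\begin{itemize}
\item[(Q)] Does $b(\g)/\dim\g$ tend to infinity with $\dim \g$, uniformly over
all nilpotent Lie algebras $\g$?
\end{itemize}
We fall short of a complete answer. By \eqref{eq:total} the answer is positive
along every sequence in which the number of generators tends to infinity. Thus
(Q) is reduced to algebras with a bounded number of generators. For these our
bound is only linear, and for two generators it is Dixmier's. See Section
\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:local}
Let $(R,\m)$ be a regular local ring of dimension $r\ge2$. Let
$U=\operatorname{Spec}R\setminus\{\m\}$ be its punctured spectrum, with
structure sheaf $\cO$. The scheme $U$ is irreducible, and $\Gamma(U,\cO)=R$
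since $R$ has depth at least $2$. Besides Krull's Height Theorem we use the
following two classical results.

\begin{prop}[{Serre \cite[Chapter V, Part B]{serre}}]\label{prop:serre}
If $\mathfrak p$ and $\mathfrak q$ are prime ideals of $R$ such that
$\mathfrak p+\mathfrak q$ is $\m$-primary, then
$\hgt\mathfrak p+\hgt\mathfrak q\ge r$.
\end{prop}

\begin{prop}[{Peskine--Szpiro \cite[I, Lemme 1.8]{ps}}]\label{prop:acyclic}
Let $0\to G_r\to\dots\to G_0\to0$ be a complex of finitely generated free
$R$-modules. If $H_j(G)$ has finite length for every $j>0$, then $H_j(G)=0$ for
every $j>0$.
\end{prop}

\subsection{}\label{subsec:minimal}
By a \emph{finite free complex} we mean a bounded complex of finitely generated
free modules. Let $C$ be one over $R$. Whenever a differential of $C$ has a
unit entry, one can split off a summand $0\to R\overset{1}{\to}R\to0$. Hence
$C$ is homotopy equivalent to a finite free complex $F$ whose differentials
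have all their entries in $\m$. We then have
\begin{equation}\label{eq:minimal}
H_j(F)\simeq H_j(C),\quad \rank F_i=\dim H_i(C\otimes_R R/\m).
\end{equation}

\subsection{}
The following non-vanishing result and its proof are due to Dixmier
\cite{dixmier}. We recall the proof because it will be used again for groups.

\begin{lemma}\label{lem:nonzero}
Let $\h$ be a nilpotent Lie algebra, and $M\ne0$ a nilpotent $\h$-module. Then
$H_j(\h,M)\ne0$ for $0\le j\le\dim\h$.
\end{lemma}
\begin{proof}
We use induction on $\dim\h$, the case $\h=0$ being clear. Choose an ideal
$\h_1$ of codimension one, and $x\in\h\setminus\h_1$. The element $x$ acts
nilpotently on $\wedge(\h_1)\otimes M$, and so induces a nilpotent operator
$x_j$ on $H_j(\h_1,M)$. The Hochschild--Serre spectral sequence gives exact
sequences
\begin{equation}\label{eq:wang}
0\to\Coker x_j\to H_j(\h,M)\to\Ker x_{j-1}\to0 .
\end{equation}
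A nilpotent operator on a non-zero space has non-zero kernel and non-zero
cokernel. By the induction hypothesis the left-hand term is non-zero for
$0\le j<\dim\h$, and the right-hand term is non-zero for $j=\dim\h$.
\end{proof}

\section{Subbundles of a trivial bundle of small rank}\label{sec:bundles}

We keep the notation of Section \ref{subsec:local}. A \emph{subbundle} of
$\cO^b$ is a coherent subsheaf $\cZ$ such that $\cO^b/\cZ$ is locally free. It
is locally a direct summand, and has constant rank. Its fiber $\cZ(x)$ at
$x\in U$ is a subspace of $\kappa(x)^b$, where $\kappa(x)$ is the residue
field. Its annihilator $\cZ^\perp$ is a subbundle of the dual $(\cO^b)^*$.

\begin{definition}
A subbundle $\cZ\subset\cO^b$ is said to be \emph{extendable} if it is the
restriction to $U$ of a direct summand of $R^b$.
\end{definition}

That direct summand is free, and so it necessarily equals $\Gamma(U,\cZ)$.
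Clearly, $\cZ$ is extendable if and only if $\cZ^\perp$ is.

\begin{prop}\label{prop:split}
If $b<r$, then every subbundle of $\cO^b$ is extendable.
\end{prop}
\begin{proof}
We use induction on $b$. Let $\cZ$ be a subbundle of rank $s$, and set
$\cQ=\cO^b/\cZ$. There is nothing to prove if $s=0$ or $s=b$, so suppose
$0<s<b$. Let $e$ be the first basis vector of $\cO^b$, and let
$\varphi:\cO^b\to\cO$ be the first coordinate. Define
\[
X=\{x\in U\mid e\in\cZ(x)\},\quad
Y=\{x\in U\mid \varphi\in\cZ^\perp(x)\}.
\]
The set $X$ is the zero locus of a section of $\cQ$, so it is closed in $U$ and
is locally defined by $b-s$ equations. Similarly, $Y$ is the zero locus of the
section $\varphi|_{\cZ}$ of $\cZ^*$, and is locally defined by $s$ equations.
Since $\varphi(e)=1$, we have $X\cap Y=\emptyset$.
\medskip

\noindent
\textbf{Claim.}\quad \emph{At least one of $X$ and $Y$ is empty.}
\medskip

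Suppose not. Let $\mathfrak p$ and $\mathfrak q$ be the generic points of
irreducible components of $X$ and of $Y$, respectively. By Krull's Height
Theorem, $\hgt\mathfrak p\le b-s$ and $\hgt\mathfrak q\le s$. A non-maximal
prime ideal containing $\mathfrak p+\mathfrak q$ would lie in $X\cap Y$.
Therefore $\mathfrak p+\mathfrak q$ is $\m$-primary. Proposition
\ref{prop:serre} gives $r\le (b-s)+s=b$, contrary to the assumption. The Claim
is proved.

Replacing $(\cZ,e,\varphi)$ with $(\cZ^\perp,\varphi,e)$ interchanges $X$ and
$Y$. We may therefore suppose $Y=\emptyset$. Then $\varphi|_{\cZ}:\cZ\to\cO$ is
surjective, so that $\cZ+\Ker\varphi=\cO^b$. Hence the composite
\[
\cO^{b-1}=\Ker\varphi\hookrightarrow\cO^b\to\cQ
\]
is surjective, and its kernel is a subbundle of $\cO^{b-1}$. By the induction
hypothesis this kernel is extendable. It follows that $\cQ\simeq\cO^{b-s}$, and
that $R^{b-1}\to\Gamma(U,\cQ)=R^{b-s}$ is surjective. A fortiori
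$R^b\to\Gamma(U,\cQ)$ is surjective. Its kernel is a direct summand of $R^b$
which restricts to $\cZ$.
\end{proof}

\begin{rem}
The proposition is a local counterpart of Tango's theorem \cite{tango} that a
morphism from $\mathbb{P}^{r-1}$ to a Grassmannian of subspaces of $K^b$ is
constant if $b<r$. The sets $X$ and $Y$ are the pull-backs of two disjoint
Schubert varieties, and the use of such a pair is a familiar argument in the
projective setting. For related local splitting criteria see Faltings
\cite{faltings}.
\end{rem}

\section{Gaps in the homology of a finite free complex}\label{sec:gap}

\subsection{}
We continue to let $R$ be a regular local ring of dimension $r\ge2$.

\begin{theorem}\label{thm:gap}
Let $F$ be a finite free complex over $R$ whose homology has finite length. If
$\rank F_i<r$, then
\[
H_j(F)=0,\quad i-r<j<i .
\]
\end{theorem}
\begin{proof}
Let $Z=\Ker(F_i\to F_{i-1})$, and let $\cZ$ be its restriction to $U$. The
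localization of $F$ at any point of $U$ is a bounded exact complex of free
modules, and so is split. Hence $\cZ$ is a subbundle of $F_i|_U$. Since
$\Gamma(U,-)$ is left exact and $\Gamma(U,\cO)=R$, we have $\Gamma(U,\cZ)=Z$.

By Proposition \ref{prop:split}, $Z$ is a direct summand of $F_i$. Thus
\[
0\to F_i/Z\to F_{i-1}\to\dots\to F_{i-r}\to0
\]
is a complex of free modules. Its homology is zero in degree $i$, and equals
$H_j(F)$ in each degree $j$ with $i-r<j<i$. These modules have finite length,
so they vanish by Proposition \ref{prop:acyclic}.
\end{proof}

\subsection{}
The theorem will be applied in the following form.

\begin{corollary}\label{cor:ranks}
Let $C$ be a finite free complex over $R$ whose homology has finite length.
Suppose that $H_j(C)\ne0$ for $0\le j\le m$, where $m\ge 0$. Then
\[
\dim H_i(C\otimes_R R/\m)\ge r,\quad 0<i<m+r .
\]
\end{corollary}
\begin{proof}
Choose $F$ as in \eqref{eq:minimal}. Given $0<i<m+r$, set $j=\min\{i-1,m\}$.
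Then $0\le j\le m$, so that $H_j(F)\ne0$. We also have $i-r<j<i$, since $r\ge2$
and $i-r<m$. Theorem \ref{thm:gap} shows $\rank F_i\ge r$.
\end{proof}

\section{Betti numbers of nilpotent Lie algebras}\label{sec:main}

\subsection{}
Let $\g$ be a nilpotent Lie algebra of dimension $n\ge2$, and $M$ a nilpotent
$\g$-module. Set
\[
\h=[\g,\g],\quad r=\dim\g/\h\ (\ge2),\quad S=\operatorname{Sym}(\g/\h).
\]
Let $S^+$ be the ideal of $S$ generated by $\g/\h$. We let $x\in\g$ act on $S$
as multiplication by its image $\overline{x}\in\g/\h$, and on $M\otimes S$
diagonally. This action is $S$-linear. Therefore the Chevalley--Eilenberg
complex
\[
C=\wedge(\g)\otimes M\otimes S,
\]
which computes $H_*(\g,M\otimes S)$, is a finite free complex over $S$.

\begin{lemma}\label{lem:complex}
We have the following.
\begin{itemize}
\item[(1)] $H_i(C\otimes_S S/S^+)=H_i(\g,M)$.
\item[(2)] $H_j(C)\simeq H_j(\h,M)$ as vector spaces.
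\item[(3)] $H_j(C)$ is annihilated by a power of $S^+$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The complex $C\otimes_S S/S^+$ is the Chevalley--Eilenberg complex of $M$.

(2) Let $\mathcal U$ denote the universal enveloping algebra. The $\g$-module
$S$ is $\mathcal U(\g)\otimes_{\mathcal U(\h)}K$. The tensor identity gives
$M\otimes S\simeq \mathcal U(\g)\otimes_{\mathcal U(\h)}M$, and the result
follows from Shapiro's Lemma.

(3) By Cartan's formula the natural action of $x\in\g$ on $C$ is
null-homotopic. This action is $\nu_x\otimes 1+1\otimes\overline{x}$, where
$\nu_x$ is the action of $x$ on $\wedge(\g)\otimes M$. Multiplication by
$\overline{x}$ is a chain map, whence so is $\nu_x\otimes1$, and the two induce
opposite maps on homology. Since $\g$ and $M$ are nilpotent, $\nu_x$ is a
nilpotent operator. Thus $\overline{x}$ acts nilpotently on $H_j(C)$. Finitely
many such elements $\overline{x}$ generate $S^+$, which proves (3).
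\end{proof}

\subsection{}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\g$ be a nilpotent Lie algebra of dimension $n\ge2$, and $M\ne0$ a
nilpotent $\g$-module. Then
\[
\dim H_i(\g,M)\ge b_1(\g),\quad \dim H^i(\g,M)\ge b_1(\g),\quad 0<i<n .
\]
\end{theorem}
\begin{proof}
Let $R$ be the localization of $S$ at $S^+$. It is a regular local ring of
dimension $r=b_1(\g)\ge2$. By Lemma \ref{lem:complex} (3), localization does
not change $H_j(C)$. By Part 2 of the same lemma,
$H_j(C\otimes_SR)\simeq H_j(\h,M)$. This has finite length, and by Lemma
\ref{lem:nonzero} it is non-zero for $0\le j\le n-r$.

Apply Corollary \ref{cor:ranks} to $C\otimes_SR$, with $m=n-r$. In view of
Lemma \ref{lem:complex} (1), we obtain the inequality for homology. The one for
cohomology follows, since $H^i(\g,M)$ is dual to $H_i(\g,M^*)$, and $M^*$ is
again nilpotent.
\end{proof}

\begin{corollary}\label{cor:total}
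Every nilpotent Lie algebra $\g$ of dimension $n\ge2$ satisfies
\[
b(\g)\ge(n-1)\,b_1(\g)+2 .
\]
In particular, we have the following.
\begin{itemize}
\item[(1)] If $b(\g)\le cn$, then $\g$ is generated by fewer than $cn/(n-1)$
elements.
\item[(2)] $b(\g)/\dim\g\to\infty$ along every sequence of nilpotent Lie
algebras in which $b_1(\g)\to\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Add the inequalities of the theorem for $M=K$, and use $b_0(\g),b_n(\g)\ge1$
from Lemma \ref{lem:nonzero}. Parts 1 and 2 follow at once.
\end{proof}

\section{Fibrations over tori and nilpotent groups}\label{sec:spaces}

\subsection{}
Let $W$ be a connected finite CW complex, and let $\widetilde W\to W$ be a
connected regular covering with group $\mathbb Z^r$, $r\ge2$. Up to homotopy,
$\widetilde W$ is the fiber of a map from $W$ to the $r$-dimensional torus.

\begin{prop}\label{prop:spaces}
Suppose that $H_*(\widetilde W,K)$ is finite-dimensional, and that
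$\mathbb Z^r$ acts unipotently on it. If $H_j(\widetilde W,K)\ne0$, then
\[
\dim H_i(W,K)\ge r,\quad j<i<j+r .
\]
\end{prop}
\begin{proof}
The cellular chain complex of $\widetilde W$ is a finite free complex over the
group algebra $K[\mathbb Z^r]$. Localize it at the augmentation ideal. We obtain
a finite free complex $C$ over a regular local ring $(R,\m)$ of dimension $r$.
By the assumptions, $H_*(C)=H_*(\widetilde W,K)$ has finite length. Moreover,
$C\otimes_RR/\m$ is the cellular chain complex of $W$. Now use
\eqref{eq:minimal} and Theorem \ref{thm:gap}.
\end{proof}

\subsection{}
In characteristic zero the next result also follows from Theorem
\ref{thm:main} and Nomizu's theorem \cite{nomizu}. The proof below works for
every $K$.

\begin{corollary}\label{cor:groups}
Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length
$n\ge2$, and let $r$ be the torsion-free rank of $G/[G,G]$. Then
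\[
\dim H_i(G,K)\ge r,\quad 0<i<n .
\]
\end{corollary}
\begin{proof}
Since $n\ge2$, we have $r\ge2$. Let $N$ be the kernel of a surjection
$G\to\mathbb Z^r$. It is torsion-free nilpotent, of Hirsch length $n-r$. Take as
$W$ the compact nilmanifold with fundamental group $G$. Then $\widetilde W$ is a
classifying space of $N$, and has finite-dimensional homology.

A nilpotent group acts nilpotently on the homology of each of its normal
subgroups; see \cite[Chapter I, \S4]{hmr}. Hence $\mathbb Z^r$ acts unipotently
on $H_*(N,K)$. For the same reason the proof of Lemma \ref{lem:nonzero} applies
to $N$: one chooses a normal subgroup with infinite cyclic quotient, generated
by $t$ say, and replaces \eqref{eq:wang} with the Wang sequence for the
nilpotent operator $t-1$. Thus $H_j(N,K)\ne0$ for $0\le j\le n-r$. The intervals
$j<i<j+r$ for these $j$ cover $0<i<n$, and Proposition \ref{prop:spaces}
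completes the proof.
\end{proof}

\section{Examples and a problem}\label{sec:examples}

\subsection{}
We first discuss sharpness, and the necessity of the nilpotency assumption.

\begin{example}
(1) The Koszul complex on a regular system of parameters $x_1,\dots,x_r$ of $R$
has $H_0\ne0$, and its term in degree $1$ has rank $r$. Thus ``$<r$'' cannot be
replaced with ``$\le r$'' in Theorem \ref{thm:gap}. Likewise, the subbundle of
$\cO^r$ spanned by $(x_1,\dots,x_r)$ is not extendable.

(2) For $M=K$, equality holds in Theorem \ref{thm:main}, trivially in degree
$1$, and by Poincar\'e duality in degree $n-1$. It can hold in other degrees as
well. The algebra with basis $e_1,\dots,e_4$ and non-zero brackets
$[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$ has Betti numbers $1,2,2,2,1$. Equality holds
in Corollary \ref{cor:total} for this algebra, and for the abelian algebra of
dimension $3$.

(3) The theorem fails for solvable algebras. Let $\mathfrak a$ be the
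non-abelian Lie algebra of dimension $2$, and let
$\g=\mathfrak a\times\mathfrak a$. The Betti numbers of $\g$ are $1,2,1,0,0$.
\end{example}

\subsection{}
Our argument uses only the commutative quotient $\operatorname{Sym}(\g/[\g,\g])$
of the enveloping algebra. A full answer to (Q) will have to exploit the
finiteness of $\dim\g$ in a further way. Indeed, let $L_1$ be the complex Lie
algebra with basis $e_1,e_2,\dots$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$. It is
residually nilpotent, and is generated by two elements. By Goncharova's theorem
\cite{goncharova}, $\dim H_i(L_1)=2$ for every $i>0$. Corollary \ref{cor:total}
shows that (Q) is equivalent to the following.

\begin{problem}
Fix $r\ge2$. Does $b(\g)/\dim\g$ tend to infinity with $\dim\g$, as $\g$ ranges
over the nilpotent Lie algebras generated by $r$ elements?
\end{problem}

\end{document}
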